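\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{maintheorem}[lemma]{Main Theorem}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{convention}[lemma]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Sym}{Sym}

\title[Square-free solutions of the Yang-Baxter equation]{A counting approach
to the square-free solutions of the Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
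Let $X$ be a finite set and let $r$ be an involution of $X^2$ which fixes all
squares $xx$. The relations $w=r(w)$ define a semigroup $S(X,r)$. By a theorem
of Gateva-Ivanova, four conditions are equivalent: $r$ is a non-degenerate
solution of the Yang-Baxter equation; $S(X,r)$ is of $I$-type; $S(X,r)$ is of
skew-polynomial type; the ordered monomials form a Poincar\'e-Birkhoff-Witt
basis of its semigroup algebra. For $|X|\geq 2$ they imply that $(X,r)$ is
decomposable.

We give a short proof of the whole theorem which assumes no result on the
Yang-Baxter equation or on skew-polynomial rings. In particular we prove the
two difficult results quoted in the original proof. The cyclic condition for
skew-polynomial semigroups is obtained by counting words of length three, and
Rump's decomposition theorem from three textbook facts on finite groups.
\end{abstract}

\maketitle

\section{Introduction}

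The Yang-Baxter equation has its origin in mathematical physics \cite{Yang}.
Drinfeld \cite{D} suggested looking at those solutions which come from
permutations of a basis. Such a \emph{set-theoretic solution} is a bijection
$r:X^2\to X^2$ which satisfies on $X^3$ the braid relation
\begin{equation}
\label{braid}
r_1r_2r_1=r_2r_1r_2,\qquad r_1=r\times id_X,\quad r_2=id_X\times r.
\end{equation}
The algebraic theory of the involutive solutions began with the work of
Gateva-Ivanova and Van den Bergh \cite{GV} and of Etingof, Schedler and
Soloviev \cite{ESS}. Gateva-Ivanova \cite[Theorem 2.26]{GI04} then showed that,
in the finite square-free case, these solutions, the semigroups of $I$-type and
the semigroups of skew-polynomial type are the same objects. Our purpose is to
give a simpler proof of her theorem, stated below as Theorem \ref{main}.

The known proof is spread over four papers. The passage from skew-polynomial
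semigroups to solutions, in \cite{GV}, starts from the \emph{cyclic condition},
which is Theorem 3.16 of the long paper \cite{GI96}. The $I$-structure is
constructed in \cite{GV} by an induction with several cases. The passage from
solutions to skew-polynomial semigroups, in \cite{GI04}, combines Rump's
decomposition theorem \cite{Rump} with a study of the cycles attached to a pair
of generators. The later accounts known to us keep these dependencies. They
quote the cyclic condition from \cite{GI96}, as in \cite{GJO} and \cite{GIS},
or assume non-degeneracy from the start, as in \cite{GI12}. Rump's theorem is
likewise taken as given in \cite{RV} and \cite{LRV}.

Our main simplification is the proof of the cyclic condition, Theorem
\ref{cyclic}. The words of length three which have a square as a subword are
the ends of certain paths. The last letter cannot decrease along these paths,
and a count shows that it is constant on their middle parts. One induction then
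shows that every path has three vertices. The same paths show at once that a
semigroup of $I$-type comes from a solution. In the other direction, we obtain
both inequalities required of skew-polynomial relations in a single induction,
so the study of cycles is not needed.

Several ingredients are borrowed, although we prove them all. The count in Lemma
\ref{count} is that of \cite[Section 2]{GV}. The change of variables in Lemma
\ref{cocycle} is from \cite{ESS}; compare also \cite[Section 3]{GV}. The finite
group in Section \ref{secsylow} and the generators of its Sylow subgroups appear
in \cite[Section 7]{GI04}. Deducing solvability from Hall's theorem goes back to
\cite[Theorem 2.15]{ESS}; see also \cite{LRV}. Theorem \ref{rump} is Rump's. To
our knowledge his proof also works prime by prime, and we claim for Section
\ref{secsylow} only a short and complete presentation. The ordering of $X$ and
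the count of ordered monomials in Section \ref{secmain} follow
\cite[Section 6]{GI04}.

\section{Basic notions and results}

In this section we fix the terminology, state the theorem, and list the facts
on finite groups which will be used.

\begin{convention}
Throughout, $X=\{x_1,\dots,x_n\}$ is a set of $n\geq1$ letters and $X^m$ is the
set of words of length $m$. The map $r:X^2\to X^2$ is \emph{involutive}, that is
$r^2=id$, and \emph{square-free}, that is $r(xx)=xx$ for all $x\in X$. We write
\[
r(xy)=\Lcal_x(y)\,\Rcal_y(x),
\]
so that $\Lcal_x(x)=\Rcal_x(x)=x$. The map $r_i:X^m\to X^m$ applies $r$ to the
letters in positions $i$ and $i+1$. Semigroups have a unit, and maps are
composed from right to left.
\end{convention}

\begin{definition}
The pair $(X,r)$ is \emph{non-degenerate} if all the maps $\Lcal_x$ and
$\Rcal_x$ are bijective. It is a \emph{solution} if it is non-degenerate and
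satisfies \eqref{braid}. It is \emph{decomposable} if $X$ is the disjoint union
of nonempty sets $Y$ and $Z$ with $r(Y^2)=Y^2$ and $r(Z^2)=Z^2$.
\end{definition}

\begin{definition}
The semigroup $S=S(X,r)$ has generators $X$ and relations $w=r(w)$ for
$w\in X^2$. Its semigroup algebra over a field $k$ is denoted by
$\Acal(k,X,r)$. We write $S_m$ for the set of elements of length $m$ in $S$.
These are the orbits of $\langle r_1,\dots,r_{m-1}\rangle$ on $X^m$.
\end{definition}

\begin{definition}[\cite{GV}]
Let $\Ucal$ be the free commutative semigroup on $u_1,\dots,u_n$. The semigroup
$S$ is of \emph{$I$-type} if there is a bijection $v:\Ucal\to S$, called an
\emph{$I$-structure}, with $v(1)=1$ and
\begin{equation}
\label{Itype}
\{v(u_1\alpha),\dots,v(u_n\alpha)\}=\{x_1v(\alpha),\dots,x_nv(\alpha)\}
\quad\text{for all }\alpha\in\Ucal.
\end{equation}
\end{definition}

Suppose that $X$ is totally ordered. We call the word $xy$ \emph{ascending} if
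$x<y$ and \emph{descending} if $x>y$. A word is \emph{ordered} if its letters
weakly increase. The set of ordered words, or ordered monomials, is denoted by
$\Ncal_0$.

\begin{definition}
\label{defskew}
The semigroup $S$ is of \emph{skew-polynomial type} for the given ordering if
\begin{itemize}
\item[(a)] whenever $y>x$ and $r(yx)=x'y'$, one has $x'<y'$ and $x'<y$;
\item[(b)] each element of $S$ is represented by exactly one ordered word.
\end{itemize}
\end{definition}

\begin{remark}
\label{remskew}
Assume (a). There are as many descending as ascending words, so $r$
interchanges the two sets, and each $xy$ with $x\neq y$ occurs in exactly one
relation. Applying $r$ to a descending subword lowers a word
lexicographically, so each element of $S$ is represented by at least one
ordered word. The uniqueness required in (b) says that the relations form a
Gr\"obner basis for the degree-lexicographic order, see \cite{B}. Thus
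Definition \ref{defskew} agrees with \cite[Definition 2.19]{GI04}.
\end{remark}

\begin{definition}
\label{defPBW}
The algebra $\Acal(k,X,r)$ is a \emph{Poincar\'e-Birkhoff-Witt (PBW) algebra
with basis $\Ncal_0$}, cf.\ \cite{P}, if $\Ncal_0$ is a $k$-basis of it and each
descending word is a linear combination of lexicographically smaller ordered
words of length two.
\end{definition}

\begin{maintheorem}[\cite{GI04}]
\label{main}
Let $X$ be a set of $n\geq 1$ elements and let $r:X^2\to X^2$ be a square-free
involutive bijection. The following are equivalent.
\begin{enumerate}
\item\label{m1} $(X,r)$ is a non-degenerate solution of the Yang-Baxter
equation.
\item\label{m2} $S(X,r)$ is of $I$-type.
\item\label{m3} For some ordering of $X$, the semigroup $S(X,r)$ is of
skew-polynomial type.
\item\label{m4} For some ordering of $X$ and every field $k$, the algebra
$\Acal(k,X,r)$ is a PBW algebra with basis $\Ncal_0$.
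\end{enumerate}
If these conditions hold and $n\geq2$, then $(X,r)$ is decomposable.
\end{maintheorem}

The restriction $n\geq2$ in the last assertion is clearly necessary, and is
implicit in \cite{GI04}. The only results we use without proof are the
following; see \cite{Hall} and \cite[9.1.8, 5.4.3, 5.2.4]{Rob}.

\begin{fact}
\label{groups}
Let $\Gamma$ be a finite group.
\begin{itemize}
\item[(i)] (P.~Hall) Suppose that for each prime $p$ the group $\Gamma$ has a
subgroup whose order is prime to $p$ and whose index is a power of $p$. Then
$\Gamma$ is solvable.
\item[(ii)] If $\Gamma$ is solvable, its maximal subgroups have prime power
index.
\item[(iii)] If $\Gamma$ is a $p$-group, its maximal subgroups are normal.
\end{itemize}
\end{fact}

Section \ref{seccyclic} leads from skew-polynomial semigroups to solutions.
Section \ref{secI} treats the $I$-structure and Section \ref{secsylow} treats
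decomposability. The proof is assembled in Section \ref{secmain}.

\section{The cyclic condition and the words of length three}
\label{seccyclic}

In this section we assume neither the braid relation nor non-degeneracy. We
assume only that \emph{the squares are the only fixed points of $r$}.
Equivalently, $|S_2|=\binom{n+1}{2}$.

Make $X^3$ into a graph by joining $w$ to $r_i(w)$ with an \emph{$r_i$-edge}
whenever these words differ, for $i=1,2$. Double edges are allowed. The
connected components are the elements of $S_3$. The words $xxx$ are isolated.
Each of the $2n(n-1)$ words $xxy$ and $xyy$ with $x\neq y$ lies on a single edge;
we call these words \emph{ends}. Every other word lies on one edge of each kind.
Hence the components are $n$ isolated vertices, exactly $n(n-1)$ \emph{paths}
joining the ends in pairs, and some \emph{cycles}. Each cycle has an even number
of vertices, because the two kinds of edges alternate.

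\begin{definition}
We say that the \emph{cyclic condition} holds if each of the $n(n-1)$ paths has
exactly three vertices.
\end{definition}

This says that $r_1r_2$ maps the words $xxy$ onto the words $xyy$, which is the
form of the cyclic condition used in \cite{GV}.

\begin{lemma}
\label{count}
If the cyclic condition holds and $|S_3|=\binom{n+2}{3}$, then $(X,r)$ is a
solution.
\end{lemma}

\begin{proof}
Let $a\neq b$ and $r(ab)=ut$. The path with end $utt$ consists of $utt$, $abt$
and $r_2(abt)$. The last of these is fixed by $r_1$, so $\Lcal_b(t)=a$. As
$t=\Rcal_b(a)$, we get $\Lcal_b\Rcal_b(a)=a$, and this is also true for $a=b$.
Since $X$ is finite, $(X,r)$ is non-degenerate.

Suppose that $xyz$ lies on a cycle with two or four vertices. Then
$r_1r_2(xyz)=r_2r_1(xyz)$, and the last letters give
$\Rcal_z(y)=\Rcal_z\Rcal_y(x)$. Thus $\Rcal_y(x)=y=\Rcal_y(y)$, so $x=y$, which
is impossible on a cycle. Hence every cycle has at least six vertices.

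The number of cycles is $\binom{n+2}{3}-n-n(n-1)=\binom n3$. Together they have
$n^3-n-3n(n-1)=6\binom n3$ vertices. Therefore all cycles are hexagons. The
relation \eqref{braid} holds on an isolated vertex, on a path with three
vertices and on a hexagon, so it holds on $X^3$.
\end{proof}

\begin{theorem}
\label{cyclic}
If $S$ is of skew-polynomial type, then the cyclic condition holds.
\end{theorem}

\begin{proof}
Identify the ordered set $X$ with $\{1,\dots,n\}$. By Remark \ref{remskew} and
Definition \ref{defskew}(a), the map $r$ interchanges descending and ascending
words, and it changes the first letter of each of them. In particular the
assumption of this section is satisfied.

\emph{Step 1. The paths are directed, and the last letter never decreases.}
Direct each $r_i$-edge away from the word which is descending in positions
$i,i+1$. The words with no outgoing edge are then the ordered words. By
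Definition \ref{defskew}(b), the $n(n-1)$ ordered ends lie on different paths.
So each path has one ordered end, and it has no other ordered vertex. All its
other vertices have an outgoing edge. Following the path from its unordered
end, we see that every edge points towards the ordered end.

Next we have
\begin{equation}
\label{last}
y>x,\quad r(yx)=x'y'\quad\Longrightarrow\quad y'\geq x.
\end{equation}
Indeed, $x'y'x$ lies on the path of $yxx$. If $y'<x$, it would be an ordered
vertex of this path which is not an end. By \eqref{last}, the last letter never
decreases along a directed edge.

\emph{Step 2. The last letter is constant on the core of a path.}
For $t\in X$ consider the two disjoint sets of $n-1$ words
\[
P_t=\{\,utt\mid u\neq t\,\},\qquad Q_t=\{\,\Lcal_u(t)\,u\,t\mid u\neq t\,\}.
\]
If $r(ut)=ab$, then $r_2(aut)=aab$. So the words in the sets $Q_t$ are exactly
the neighbours of the ends of the form $aab$. They are not ends themselves,
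because $\Lcal_u(t)\neq u$.

Delete all ends of the form $aab$, together with their edges, and call what
remains of a path its \emph{core}. No $r_1$-edge is deleted. Each core is a
directed path with at least one edge, and the initial and final vertices of the
cores are exactly the words in the sets $P_t$ and $Q_t$. The word $utt$ is
initial if $u>t$ and final if $u<t$. The word $\Lcal_u(t)ut$ is initial if $u<t$
and final if $u>t$, as the direction of its deleted edge shows.

Thus each $t$ is the last letter of exactly $n-1$ initial vertices and of
exactly $n-1$ final vertices. The increases of the last letter along all the
cores therefore add up to zero. By Step 1, the last letter is constant on each
core.

\emph{Step 3. We have $r_1(P_t)=Q_t$ for all $t$.}
The middle letter of $r_1(utt)$ is $\Rcal_t(u)$, so this equality implies that
$\Rcal_t$ is surjective. We argue by descending induction, assuming the equality
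for all letters $z>t$. For $t=n$ nothing is assumed.

Let $z>t$. As $\Rcal_z$ is surjective, there are letters $u,y$ with $r(uz)=yt$.
The word $uz$ is not a square, and by \eqref{last} it is not descending. Hence
$yt$ is descending, and $r(yt)$ has last letter $z$. There are $n-t$ letters
$z>t$, and only $n-t$ descending words with last letter $t$. So $r$ raises the
last letter of every one of these words. Since $r$ is an involution which
interchanges descending and ascending words, it follows that
\begin{equation}
\label{moves}
\Rcal_t(u)\neq t\quad\text{for all }u\neq t.
\end{equation}

By \eqref{moves} and Step 2, a core with last letter $t$ contains no $r_2$-edge.
It is therefore a single $r_1$-edge. Hence $r_1(utt)\in P_t\cup Q_t$ for
$u\neq t$, and \eqref{moves} excludes $P_t$. Since $|P_t|=|Q_t|$, this completes
the induction.

By Step 3, for $u\neq t$ the three words $utt$, $r_1(utt)$, $r_2r_1(utt)$ form a
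whole path, whose other end has the form $aab$. This accounts for all $n(n-1)$
paths.
\end{proof}

\begin{example}
Let $X=\{1,2,3\}$, with the relations $21=12$, $31=23$, $32=13$. Two of the six
paths are
\[
331\xrightarrow{\;r_2\;}323\xrightarrow{\;r_1\;}133,\qquad
311\xrightarrow{\;r_1\;}231\xrightarrow{\;r_2\;}223.
\]
The first core goes from $323\in Q_3$ to $133\in P_3$. The second goes from
$311\in P_1$ to $231\in Q_1$.
\end{example}

\section{The $I$-structure of $S(X,r)$}
\label{secI}

In this section we show that the first two conditions of the Main Theorem are
equivalent. Let $\NN^X$ be the free commutative semigroup on $X$, written
additively. We identify it with $\Ucal$ by $x_i\leftrightarrow u_i$. The
permutations of $X$ act on it by automorphisms.

\begin{theorem}
\label{thmI}
$(X,r)$ is a solution if and only if $S$ is of $I$-type. In this case
$|S_m|=\binom{n+m-1}{m}$ for all $m$.
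\end{theorem}

We first write the inverse of the $I$-structure explicitly.

\begin{lemma}
\label{cocycle}
Let $(X,r)$ be a solution. Then $x\mapsto\Rcal_x$ extends to a map
$s\mapsto\Rcal_s$ from $S$ to $\Sym(X)$, and there is a bijection
$\pi:S\to\NN^X$ with $\pi(1)=0$ and $\pi(x)=x$ for $x\in X$, such that
\begin{equation}
\label{coc}
\Rcal_{ss'}=\Rcal_{s'}\Rcal_s,\qquad \pi(ss')=\Rcal_{s'}\pi(s)+\pi(s').
\end{equation}
Its inverse $v=\pi^{-1}$ satisfies, for all $\alpha\in\NN^X$ and $d\geq1$,
\begin{equation}
\label{powers}
\{\,x^d\,v(\alpha)\mid x\in X\,\}=\{\,v(\alpha+dy)\mid y\in X\,\}.
\end{equation}
\end{lemma}

\begin{proof}
For a word $y_1\cdots y_m$ put
$\Rcal_{y_1\cdots y_m}=\Rcal_{y_m}\cdots\Rcal_{y_1}$. Let $r(xy)=ab$. Applying
\eqref{braid} to $zxy$ and comparing last letters gives
$\Rcal_y\Rcal_x(z)=\Rcal_b\Rcal_a(z)$. So $\Rcal_w$ depends only on the image of
the word $w$ in $S$.

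Define $J:X^m\to X^m$ by
\[
J(y_1\cdots y_m)=z_1\cdots z_m,\qquad z_i=\Rcal_{y_{i+1}\cdots y_m}(y_i).
\]
This is a bijection, since $y_m,\dots,y_1$ can be recovered in turn. Let
$r(y_iy_{i+1})=ab$, so that $\Rcal_{y_{i+1}}(y_i)=b$ and $\Rcal_b(a)=y_{i+1}$.
Put $\sigma=\Rcal_{y_{i+2}\cdots y_m}$. Replacing $y_iy_{i+1}$ by $ab$ changes
$z_iz_{i+1}$ from $\sigma(b)\sigma(y_{i+1})$ to $\sigma(y_{i+1})\sigma(b)$, and
leaves the other $z_j$ unchanged. Thus $J$ turns $r_i$ into the transposition of
the positions $i$ and $i+1$. Hence $\pi(y_1\cdots y_m)=z_1+\cdots+z_m$ defines a
bijection $S\to\NN^X$, and \eqref{coc} is clear from the definitions.

Finally, $\Rcal_x(x)=x$ gives $\pi(x^d)=dx$. So
$\pi(x^dv(\alpha))=\alpha+d\,\Rcal_{v(\alpha)}(x)$, which proves \eqref{powers}.
\end{proof}

\begin{proof}[Proof of the theorem]
If $(X,r)$ is a solution, then \eqref{powers} with $d=1$ says that $v$ is an
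$I$-structure.

Conversely, let $v$ be an $I$-structure. For each $\alpha\in\Ucal$ both sides of
\eqref{Itype} have $n$ elements, so the equation $xv(\alpha)=v(u_i\alpha)$
matches the letters $x$ bijectively with the indices $i$. Reading words from
right to left, we obtain a bijection between $X^m$ and the sequences
$(i_1,\dots,i_m)$ of indices, in which the word corresponding to a sequence
represents $v(u_{i_1}\cdots u_{i_m})$. In particular
$|S_m|=\binom{n+m-1}{m}$, so Section \ref{seccyclic} applies. Moreover, each of
the $n(n-1)$ elements $v(u_i^2u_j)$ with $i\neq j$ is represented by exactly
three words. A cycle has an even number of vertices, so these components are
the $n(n-1)$ paths. By Lemma \ref{count}, $(X,r)$ is a solution.
\end{proof}

\section{Sylow subgroups and decomposability}
\label{secsylow}

In this section we prove Rump's theorem in the following form.

\begin{theorem}[\cite{Rump}]
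\label{rump}
If $(X,r)$ is a solution and $n\geq2$, then the group generated by the
permutations $\Rcal_x$, $x\in X$, is not transitive on $X$.
\end{theorem}

The obstruction to transitivity is a general one.

\begin{lemma}
\label{fixed}
Let a finite solvable group $\Gamma$ act transitively on a set with at least two
points. Then $\Gamma$ has, for some prime $p$, no Sylow $p$-subgroup generated
by elements which each fix a point.
\end{lemma}

\begin{proof}
Let $K$ be a maximal subgroup which contains the stabilizer of a point. By Fact
\ref{groups}(ii), its index is a power of a prime $p$. Let $P$ be any Sylow
$p$-subgroup. The indices of $P$ and $K$ are coprime, so $\Gamma=PK$. Hence
$P\cap K\neq P$, and by Fact \ref{groups}(iii) the group $P\cap K$ lies in a
proper normal subgroup $N$ of $P$.

Suppose that $h\in P$ fixes a point. By transitivity $h\in cKc^{-1}$ for some
$c\in\Gamma$, and since $\Gamma=PK$ we may take $c\in P$. Then
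$h\in c(P\cap K)c^{-1}\subseteq N$. So such elements cannot generate $P$.
\end{proof}

\begin{proof}[Proof of the theorem]
Let $M=n!$. With the notation of Lemma \ref{cocycle}, put
\[
g(s)=(\pi(s)\bmod M,\ \Rcal_s)\in(\ZZ/M\ZZ)^X\rtimes\Sym(X),\qquad s\in S.
\]
By \eqref{coc} we have $g(ss')=g(s')g(s)$. Also $g(x^M)=1$ for all $x\in X$. So
\eqref{powers} with $d=M$ shows that $g(v(\alpha))$ depends only on
$\alpha\bmod M$. Conversely, $\alpha\bmod M$ is the first component of
$g(v(\alpha))$.

For a divisor $d$ of $M$, let $\Gamma_d$ be the group generated by the elements
$g(x^d)$, $x\in X$. Being finite, it is generated by them as a semigroup. By
\eqref{powers}, the elements $x^d$ generate the subsemigroup $v(d\,\NN^X)$ of
$S$. Therefore $\Gamma_d=g(v(d\,\NN^X))$, and
\[
|\Gamma_d|=(M/d)^n.
\]

Let $\Gamma=\Gamma_1$. It acts on $X$ through the second component, with $g(x)$
acting as $\Rcal_x$. Given a prime $p$, write $M=p^eq$ with $p\nmid q$. The
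subgroup $\Gamma_{p^e}$ has order $q^n$ and index $p^{en}$. As $p$ is arbitrary,
$\Gamma$ is solvable by Fact \ref{groups}(i). The subgroup $\Gamma_q$ has order
$p^{en}$, so it is a Sylow $p$-subgroup, and its generator $g(x^q)$ fixes the
point $x$. By Lemma \ref{fixed}, $\Gamma$ is not transitive on $X$.
\end{proof}

\section{The equivalence of the four conditions}
\label{secmain}

In this section we order the generators and complete the proof of the Main
Theorem.

\begin{lemma}
\label{order}
Let $(X,r)$ be a solution. If $n\geq2$, it is decomposable. For every $n\geq1$,
there is an ordering of $X$ which satisfies condition \textup{(a)} of Definition
\ref{defskew}.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. For $n\geq 2$, let $Y$ be
an orbit of the group generated by the $\Rcal_x$. By Theorem \ref{rump}, the set
$Z=X\setminus Y$ is nonempty. If $r(yx)=x'y'$, then $y'=\Rcal_x(y)$ and
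$x=\Rcal_{y'}(x')$. So $y'$ lies in the same part, $Y$ or $Z$, as $y$, and $x'$
lies in the same part as $x$. Hence $r$ restricts to solutions on $Y$ and on
$Z$, and $(X,r)$ is decomposable.

Order $Y$ and $Z$ by the inductive hypothesis, and place all of $Y$ before all
of $Z$. Let $y>x$. If $x$ and $y$ lie in the same part, then (a) holds by
induction. Otherwise $x,x'\in Y$ and $y,y'\in Z$, which gives both $x'<y'$ and
$x'<y$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The equivalence of \eqref{m1} and \eqref{m2} is Theorem \ref{thmI}.

\eqref{m1}$\Rightarrow$\eqref{m3}. Order $X$ as in Lemma \ref{order}. By Remark
\ref{remskew}, the $\binom{n+m-1}{m}$ ordered words of length $m$ represent all
elements of $S_m$. By Theorem \ref{thmI}, the set $S_m$ has exactly this many
elements. So condition (b) of Definition \ref{defskew} holds as well.

\eqref{m3}$\Rightarrow$\eqref{m1}. Condition (b) gives $|S_2|=\binom{n+1}{2}$
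and $|S_3|=\binom{n+2}{3}$. Apply Theorem \ref{cyclic} and Lemma \ref{count}.

\eqref{m3}$\Leftrightarrow$\eqref{m4}. Since $S$ is a basis of $\Acal(k,X,r)$,
condition (b) holds exactly when $\Ncal_0$ is a basis. Assume this, and let
$y>x$. The only words which represent $yx$ are $yx$ and $r(yx)=x'y'$, so $x'y'$
is ordered. It is not a square, because $r$ fixes the squares. Thus $x'<y'$. If
$x'=y$, then $y'>y>x$, so $x'y'$ is lexicographically greater than $yx$. Hence
$x'y'$ is lexicographically smaller than $yx$ exactly when $x'<y$. The remaining
requirement of Definition \ref{defPBW} is therefore equivalent to (a).

The decomposability for $n\geq2$ was proved in Lemma \ref{order}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} G.~M. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math.
\textbf{29} (1978), 178--218.

\bibitem{D} V.~G. Drinfeld, \emph{On some unsolved problems in quantum group
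theory}, in: Quantum Groups, Lecture Notes in Math. \textbf{1510}, Springer,
1992, 1--8.

\bibitem{ESS} P.~Etingof, T.~Schedler and A.~Soloviev, \emph{Set-theoretical
solutions to the quantum Yang-Baxter equation}, Duke Math. J. \textbf{100}
(1999), 169--209.

\bibitem{GI96} T.~Gateva-Ivanova, \emph{Skew polynomial rings with binomial
relations}, J. Algebra \textbf{185} (1996), 710--753.

\bibitem{GI04} T.~Gateva-Ivanova, \emph{A combinatorial approach to the
set-theoretic solutions of the Yang-Baxter equation}, J. Math. Phys. \textbf{45}
(2004), 3828--3858; arXiv:math/0404461.

\bibitem{GIS} T.~Gateva-Ivanova, \emph{Binomial skew polynomial rings,
Artin-Schelter regularity, and binomial solutions of the Yang-Baxter equation},
Serdica Math. J. \textbf{30} (2004), 431--470; arXiv:0909.4707.

\bibitem{GI12} T.~Gateva-Ivanova, \emph{Quadratic algebras, Yang-Baxter
equation, and Artin-Schelter regularity}, Adv. Math. \textbf{230} (2012),
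2152--2175; arXiv:1011.6520.

\bibitem{GJO} T.~Gateva-Ivanova, E.~Jespers and J.~Okni\'nski, \emph{Quadratic
algebras of skew type and the underlying semigroups}, arXiv:math/0210217.

\bibitem{GV} T.~Gateva-Ivanova and M.~Van den Bergh, \emph{Semigroups of
$I$-type}, J. Algebra \textbf{206} (1998), 97--112; arXiv:math/0308071.

\bibitem{Hall} P.~Hall, \emph{A characteristic property of soluble groups},
J. London Math. Soc. \textbf{12} (1937), 198--200.

\bibitem{LRV} V.~Lebed, S.~Ram\'irez and L.~Vendramin, \emph{Involutive
Yang-Baxter: cabling, decomposability, and Dehornoy class}, Rev. Mat. Iberoam.
\textbf{40} (2024), 623--635.

\bibitem{P} S.~Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc.
\textbf{152} (1970), 39--60.

\bibitem{RV} S.~Ram\'irez and L.~Vendramin, \emph{Decomposition theorems for
involutive solutions to the Yang-Baxter equation}, Int. Math. Res. Not. (2022);
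arXiv:2101.04239.

\bibitem{Rob} D.~J.~S. Robinson, \emph{A Course in the Theory of Groups}, 2nd
ed., Graduate Texts in Math. \textbf{80}, Springer, 1996.

\bibitem{Rump} W.~Rump, \emph{A decomposition theorem for square-free unitary
solutions of the quantum Yang-Baxter equation}, Adv. Math. \textbf{193} (2005),
40--55.

\bibitem{Yang} C.~N. Yang, \emph{Some exact results for the many-body problem in
one dimension with repulsive delta-function interaction}, Phys. Rev. Lett.
\textbf{19} (1967), 1312--1315.

\end{thebibliography}

\end{document}
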